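\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,booktabs,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\title{Almost Ricci-flat metrics on a threefold of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a closed simply-connected 6-manifold that carries both a Kähler-Einstein
metric with negative Einstein constant and a non-collapsed sequence of metrics
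of bounded diameter whose Ricci curvature tends uniformly to zero. No such
manifold exists in lower dimensions. The same manifold has one complex structure
with ample canonical bundle, and another that is Moishezon with trivial
canonical bundle. This answers an approximate form of LeBrun's question on the
coexistence of Ricci-flat metrics with other Einstein metrics. We do not
obtain an exactly Ricci-flat metric on this manifold.
\end{abstract}

\maketitle

\section{Introduction}

How much does a closed smooth manifold know about the sign of the constant
$\lambda$ in the Einstein equation $\Ric = \lambda g$? Besse \cite{besse} raised
the possibility that the sign is always determined, and Catanese and LeBrun
\cite{cl} showed that $\lambda > 0$ and $\lambda < 0$ can in fact occur
together. LeBrun \cite{lebrun25} has asked whether $\lambda = 0$ can occur
together with $\lambda \neq 0$. This paper concerns the combination of
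$\lambda = 0$ with $\lambda < 0$.

Call a closed manifold \emph{non-collapsed almost Ricci-flat} if it has
Riemannian metrics $g_j$ such that
\begin{equation}
\label{eq:arf}
\diam(g_j) \leq 1, \qquad \vol(g_j) \geq v, \qquad \sup |\Ric(g_j)| \to 0
\end{equation}
for some constant $v > 0$. This is the condition studied by Kapovitch and Lott
\cite{kl}. It is the natural weakening of Ricci-flatness if one wants the
limit spaces to retain full dimension.

In real dimensions 2 and 4, a Kähler-Einstein metric with $\lambda < 0$ rules
out \eqref{eq:arf}. In dimension 2 this follows from the Gauss-Bonnet formula.
In dimension 4 it follows from LeBrun's estimate
$\int s^2 \geq 32\pi^2 c_1^2$ for the scalar curvature $s$ of an arbitrary metric
on a minimal surface of general type \cite{lebrun96}, since \eqref{eq:arf} bounds
the volume from above. We show that there is no such obstruction in dimension~6.

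Let $X \subset \PP(1,2,2,2,3,3,3)$ be the intersection of three general
hypersurfaces of degree~6. This is a smooth simply-connected 3-fold with
$b_2(X) = 1$ and ample canonical bundle.

\begin{thm}
\label{thm:elementary}
The smooth 6-manifold underlying $X$ admits a Kähler-Einstein metric with
$\lambda < 0$, and is non-collapsed almost Ricci-flat.
\end{thm}

Cartesian powers of $X$ give examples in all dimensions divisible by 6. We know
of no earlier example, in any dimension, of a closed manifold that has a
negative Einstein metric and satisfies \eqref{eq:arf}.

Theorem \ref{thm:elementary} falls short of settling LeBrun's question as he
posed it, because the metrics $g_j$ are not exactly Ricci-flat. We prove below
that $X$ has no Ricci-flat \emph{Kähler} metric, and we do not know whether it has
any other Ricci-flat metric.

\subsection{Two weighted complete intersections}

Let $Y \subset \PP(1,1,1,2,5)$ be a general hypersurface of degree 10, which is
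a Calabi-Yau 3-fold. Each of $H^2(X;\Z)$ and $H^2(Y;\Z)$ is generated by an
ample class $h$, and the characteristic numbers are as follows.
\begin{equation}
\label{eq:table}
\begin{array}{crrrrr}
\toprule
 & c_1 & h^3 & p_1 h & \chi & b_3 \\
\midrule
X & -2h & 1 & -68 & -250 & 254 \\
Y & 0   & 1 & -68 & -288 & 292 \\
\bottomrule
\end{array}
\end{equation}
Among the invariants in Wall's classification of 6-manifolds \cite{wall}, only
$b_3$ distinguishes $X$ from~$Y$. Moreover it is the Calabi-Yau 3-fold that has
the larger value. One can therefore hope to reach $X$ from $Y$ by surgery on
19 three-spheres.

\subsection{Partial conifold transitions}

Surgeries on 3-spheres arise in complex geometry when a 3-fold degenerates
to one with nodes, which are then replaced by rational curves (Clemens
\cite{clemens}). The surgeries we need must leave $b_2$ unchanged, so the
resulting curves are null-homologous and the resolution cannot be Kähler.

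To obtain metrics all the same, we degenerate $Y$ further, to a 3-fold $Y_0$
with 40 nodes that does have a projective small resolution $\wh Y$. The
Ricci-flat metrics on $Y$ and on $\wh Y$ can both be made to converge to the same
metric on the smooth locus of $Y_0$. We use $\wh Y$ near 19 of the nodes, and $Y$
everywhere else.

\subsection{The main result}

Theorem \ref{thm:elementary} is contained in the following statement.

\begin{thm}
\label{thm:main}
Let $X$ and $Y$ be as above.
\begin{enumerate}
\item \label{it:ke} $X$ has a Kähler-Einstein metric with $\lambda = -1$, and $Y$
is diffeomorphic to $X \,\#\, 19(S^3 \times S^3)$.
\item \label{it:arf} $X$ has metrics $g_j$ satisfying \eqref{eq:arf}, with
$\sup|\nabla^k \Ric(g_j)| \to 0$ for every $k \geq 0$. Each $g_j$ is exactly
Ricci-flat outside 19 disjoint copies of $(0,1) \times S^2 \times S^3$, whose
total volume tends to zero.
\item \label{it:moi} $X$ is diffeomorphic to a Moishezon 3-fold with
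holomorphically trivial canonical bundle.
\item \label{it:no} No complex structure on the smooth manifold $X$ admits a
Ricci-flat Kähler metric.
\end{enumerate}
\end{thm}

In \S\ref{sec:background} we state the results that we quote and verify
\eqref{eq:table}. In \S\ref{sec:nodal} we construct $Y_0$ and identify the
result of the 19 surgeries with $X$. The point needing care there is that the
surgeries create no torsion. The two assertions about complex structures are
proved in \S\ref{sec:complex}, and the metrics are built in \S\ref{sec:metrics}.

\subsection{Context}

The examples of Catanese and LeBrun are products of 4-manifolds, identified by
the $h$-cobordism theorem. Further examples with Einstein constants of opposite
signs are due to R\u{a}sdeaconu and \c{S}uvaina \cite{rs} and to LeBrun and Li
\cite{ll}. For the Ricci-flat case, LeBrun \cite{lebrun25} concentrates on
$\lambda > 0$. He proves that no closed 7-manifold has both a Sasaki-Einstein
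metric and a metric with holonomy in $G_2$, and uses Wall's theorem to compare
Calabi-Yau 3-folds with Fano 3-folds. Comparing complete intersections through
their degree, Pontrjagin classes and Euler characteristic goes back to Libgober
and Wood \cite{lw}.

Collapsing almost Ricci-flat metrics were constructed by Anderson
\cite{anderson}. The idea of desingularising the singular points of a Ricci-flat
space in mutually incompatible ways appears in Brendle and Kapouleas \cite{bk},
who glue Eguchi-Hanson spaces of both orientations into a flat orbifold.
Non-projective Moishezon 3-folds with trivial canonical bundle and $b_2 = 1$ were
studied by Oguiso \cite{oguiso94}, and Theorem \ref{thm:main}\ref{it:no} is a
simple case of the kind of classification carried out in \cite{oguiso91}.

\section{Background}
\label{sec:background}

Homology and cohomology have integer coefficients unless we say otherwise.

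\subsection{Six-manifolds}

Let $M$ be a closed oriented simply-connected 6-manifold with $H_2(M) \cong \Z$.
The torsion subgroups of $H_3(M)$, $H^4(M)$ and $H_2(M)$ are isomorphic, so
$H_*(M)$ is torsion-free, and $\chi(M) = 4 - b_3(M)$. We need the following case
of Wall's classification.

\begin{thm}[{\cite[Theorem 5]{wall}}]
\label{thm:wall}
Let $M$ and $M'$ be closed oriented simply-connected smooth spin 6-manifolds
with second homology group $\Z$, and let $h$ and $h'$ generate their second
cohomology groups. If $h^3 = h'^3$, $p_1(M)h = p_1(M')h'$ and
$\chi(M) = \chi(M')$, then $M$ and $M'$ are diffeomorphic.
\end{thm}

\subsection{Weighted complete intersections}

\begin{lem}
\label{lem:wci}
Let $W \subset \PP(a_0, \ldots, a_{c+3})$ be a 3-dimensional complete
intersection of multidegree $(d_1, \ldots, d_c)$. Suppose that, away from the
origin, the affine cone over $W$ is smooth and $\C^*$ acts freely on it. Then $W$
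is simply-connected, $H_2(W) \cong \Z$, the class $h = c_1(\calo_W(1))$ generates
$H^2(W)$, and
\[ h^3 = \frac{\prod d_j}{\prod a_i}, \qquad
c(W) = \frac{\prod (1 + a_i h)}{\prod (1 + d_j h)} . \]
\end{lem}

\begin{proof}
The cone is a 4-dimensional isolated complete intersection singularity, so its
link is 2-connected by Hamm's theorem \cite{hamm}. The link is a circle bundle
over $W$ with Euler class $\pm h$, and the homotopy sequence of this bundle gives
the first three claims. The formulas follow from the weighted Bézout theorem and
from the Euler and normal bundle sequences.
\end{proof}

The points of $\PP(1,2,2,2,3,3,3)$ with non-trivial stabiliser form two planes,
and the linear system of sextics has no base points. So three general sextics
have no common zero on those planes, and by Bertini's theorem Lemma
\ref{lem:wci} applies to $X$. It likewise applies to any smooth hypersurface $Y$
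of degree 10 that avoids the two singular points of $\PP(1,1,1,2,5)$. In both
cases $h^3 = 1$, and
\begin{align*}
c(X) &= \frac{(1+h)(1+2h)^3(1+3h)^3}{(1+6h)^3} = 1 - 2h + 36h^2 - 250h^3, \\
c(Y) &= \frac{(1+h)^3(1+2h)(1+5h)}{1+10h} = 1 + 34h^2 - 288h^3 .
\end{align*}
Thus both are spin, and both have $p_1 = c_1^2 - 2c_2 = -68h^2$. This proves
\eqref{eq:table}.

\subsection{Degenerations of Ricci-flat metrics}
\label{subsec:degen}

By Yau's theorem \cite{yau}, each Kähler class on a closed Kähler manifold with
trivial canonical bundle contains a unique Ricci-flat metric. Now let $Y_0$ be a
simply-connected normal projective variety with canonical singularities and
trivial canonical sheaf, and let $L$ be an ample line bundle on it. Eyssidieux,
Guedj and Zeriahi \cite{egz} show that $c_1(L)$ contains a unique singular
Ricci-flat Kähler metric with bounded potentials. On the smooth locus
$Y_0^{\rm reg}$ this is a smooth Ricci-flat metric $g_0$ of finite volume. It can
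be approached in two ways.

\begin{thm}[Rong-Zhang \cite{rongzhang}, extending Ruan-Zhang \cite{ruanzhang}]
\label{thm:smoothing}
Let $Y_0$ be the central fibre of a flat projective family over a disc, with
smooth fibres $Y_t$ for $t \neq 0$ and trivial relative canonical sheaf. Suppose
that $L$ extends to a relatively ample line bundle, and let $g_t$ be the
Ricci-flat metric on $Y_t$ in its first Chern class. Let
$K \subset Y_0^{\rm reg}$ be a compact domain, and $F_t : K \to Y_t$ a smooth
family of embeddings with $F_0$ the inclusion. Then $F_t^*g_t \to g_0$ in
$C^\infty(K)$ as $t \to 0$.
\end{thm}

\begin{thm}[Tosatti \cite{tosatti}]
\label{thm:resolution}
Let $\rho : \wh Y \to Y_0$ be a projective crepant resolution, and $\alpha$ an
ample class on $\wh Y$. For $t > 0$ let $\wh g_t$ be the Ricci-flat metric in
$\rho^*c_1(L) + t\alpha$. Then $\wh g_t \to \rho^* g_0$ in $C^\infty$ on compact
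subsets of $\rho^{-1}(Y_0^{\rm reg})$ as $t \to 0$.
\end{thm}

\section{Surgery on vanishing cycles}
\label{sec:nodal}

The aim of this section is Proposition \ref{prop:surgery}, which produces $X$
from $Y$ by surgery on 19 of the 40 vanishing cycles of a nodal degeneration.

\subsection{A hypersurface with 40 nodes}

Write $\PP = \PP(1,1,1,2,5)$, with coordinates $x_0, x_1, x_2, y, w$. The plane
$\Pi = \{y = w = 0\} \cong \PP^2$ lies in the smooth locus of $\PP$. Choose forms
$f$ and $q$ in $x_0, x_1, x_2$, of degrees 5 and 8, such that
$\Gamma = \{q = 0\} \subset \Pi$ is a smooth curve that meets $\{f = 0\}$
transversely, in points $P_1, \ldots, P_{40}$ where $x_0 \neq 0$. Put
$Q = q + y^4$ and
\[ Z_\epsilon = \{ w(w - \epsilon f) = yQ \} \subset \PP . \]
These hypersurfaces contain $\Pi$ and avoid the singular points of $\PP$.

The next lemma is an instance of the familiar way in which a ruled surface in a
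Calabi-Yau 3-fold leaves finitely many of its fibres behind under deformation
(Wilson \cite{wilson}).

\begin{lem}
\label{lem:curves}
For small $\epsilon \neq 0$, the singularities of $Z_\epsilon$ are nodes at
$P_1, \ldots, P_{40}$. There is a projective small resolution
$\wh Z_\epsilon \to Z_\epsilon$ whose exceptional curves $C_1, \ldots, C_{40}$ all
have the same class in $H_2(\wh Z_\epsilon)$.
\end{lem}

\begin{proof}
Blow up $\PP$ along $\Pi$, and let $\wh Z_\epsilon$ be the proper transform of
$Z_\epsilon$. In the two charts $w = ay$ and $y = bw$ of the blow-up, its
equations are respectively
\begin{equation}
\label{eq:charts}
a(ay - \epsilon f) = Q \qquad \text{and} \qquad w - \epsilon f = bQ .
\end{equation}
Near a point of $\Pi$ where $\epsilon f$ or $q$ is non-zero, $Z_\epsilon$ is
smooth, so $\Pi$ is a Cartier divisor in it and
$\wh Z_\epsilon \to Z_\epsilon$ is an isomorphism. Over a point of $\Pi$ where
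$\epsilon f = q = 0$, the fibre of $\wh Z_\epsilon$ is the whole projective line.

Consider first $\epsilon = 0$. At a singular point of $Z_0$ we have $w = 0$,
$y\,dq = 0$ and $5y^4 + q = 0$. If $y \neq 0$ then $dq = 0$, so $x = 0$ because
$\Gamma$ is smooth, and then $5y^4 = 0$, which is a contradiction. Hence $Z_0$ is
smooth away from $\Gamma$. Along $\Gamma$ the functions $w, y, Q$ have
independent differentials, and \eqref{eq:charts} becomes $Q = a^2y$ and $w = bQ$.
So $\wh Z_0$ is smooth.

It follows that the $\wh Z_\epsilon$ form a smooth proper family over a small
disc. For $\epsilon \neq 0$ in that disc, $\wh Z_\epsilon \to Z_\epsilon$ is an
isomorphism away from the $P_i$. In the affine chart $x_0 = 1$, the functions
\begin{equation}
\label{eq:z}
z = (z_1, z_2, z_3, z_4) = (w,\; w - \epsilon f,\; y,\; Q)
\end{equation}
are local coordinates at $P_i$, in which $Z_\epsilon$ is the node
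$z_1z_2 = z_3z_4$.

The line $C_i$ over $P_i$ lies in every $\wh Z_\epsilon$. In $\wh Z_0$ the
$C_i$ are fibres of a $\PP^1$-bundle over the connected curve $\Gamma$, so they
are homologous there. By Ehresmann's theorem the inclusion of each fibre in the
total space of the family is a homotopy equivalence. Hence they are homologous
in $\wh Z_\epsilon$ too.
\end{proof}

Fix such an $\epsilon$, write $Y_0 = Z_\epsilon$, and denote the resolution by
$\rho : \wh Y \to Y_0$. Consider the family
\begin{equation}
\label{eq:family}
Y_t = \{ w(w - \epsilon f) - yQ = t x_0^{10} \} \subset \PP .
\end{equation}
In the coordinates \eqref{eq:z} it is given by $z_1z_2 - z_3z_4 = t$, so $Y_t$ is
smooth for small $t \neq 0$. It has the invariants listed for $Y$ in
\eqref{eq:table}.

Let $B_i(s) = \{|z| < s\}$ be the coordinate ball around $P_i$. Choose $r > 0$
small enough that the $B_i(3r)$ are defined and disjoint, and set
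\[ V_t = Y_t \setminus \bigcup_{i=1}^{40} B_i(r) . \]
For $|t|$ small, Ehresmann's theorem provides a smooth family of diffeomorphisms
$F_t : V_0 \to V_t$ with $F_0$ the identity, which we can take to preserve $|z|$ on
the collars $r \leq |z| \leq 2r$.

For small $t \neq 0$, the intersection of $Y_t$ with the closure of $B_i(r)$ is a
copy of $S^3 \times D^3$. Its core is the vanishing cycle $\delta_i$. In $\wh Y$,
the corresponding piece is a disc bundle in $\calo(-1)^{\oplus 2}$ over $C_i$,
which is diffeomorphic to $D^4 \times S^2$.

\subsection{Dual cycles}

\begin{lem}
\label{lem:dual}
For small $t \neq 0$, the homomorphism
\[ H_3(Y_t) \to \Z^{19}, \qquad
\gamma \mapsto (\gamma \cdot \delta_1, \ldots, \gamma \cdot \delta_{19}) \]
is surjective.
\end{lem}

\begin{proof}
Identify $V_0$ with $V_t$ by $F_t$, and call it $V$. The $i$th boundary
component of $V$ is a copy of $S^3 \times S^2$. Let $m_i \in H_2(V)$ be the image
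of a generator of its second homology group. That generator maps to a generator
of $H_2(D^4 \times S^2)$, so we can choose its sign so that $m_i$ maps to
$[C_i] \in H_2(\wh Y)$.

The curves $C_i$ have real codimension 4, so $H_2(V) \to H_2(\wh Y)$ is an
isomorphism. Lemma \ref{lem:curves} therefore gives
$m_1 = \cdots = m_{40}$.

Now consider the exact sequence
\[ H_3(Y_t) \to H_3(Y_t, V) \to H_2(V) . \]
By excision, the middle group is free on the classes $e_i$ of the normal discs of
the $\delta_i$. With suitable orientations, the first map is
$\gamma \mapsto \sum (\gamma \cdot \delta_i)e_i$ and the second sends $e_i$ to
$m_i$. Hence $e_i - e_{40}$ is in the image of the first map for every $i$.
Projecting to the first 19 coordinates proves the claim.
\end{proof}

\subsection{Identifying the result}

For small $t \neq 0$ let
\[ U = Y_t \setminus \bigcup_{i=1}^{19} B_i(r) . \]

\begin{prop}
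\label{prop:surgery}
Let $M$ be any closed smooth manifold obtained by attaching a copy of
$D^4 \times S^2$ to each of the 19 boundary components of $U$. Then $M$ is
diffeomorphic to $X$.
\end{prop}

\begin{proof}
Since the $\delta_i$ have codimension 3, $U$ is simply-connected and
$H_2(Y_t, U) = 0$. Lemma \ref{lem:dual} says that $H_3(Y_t) \to H_3(Y_t, U)$ is
onto. Hence $H_2(U) \to H_2(Y_t)$ is an isomorphism.

Up to homotopy, $M$ is obtained from $U$ by attaching cells of dimensions 4
and~6. So $M$ is simply-connected with $H_2(M) \cong H_2(U) \cong \Z$, and
restriction gives isomorphisms
\[ H^2(M;A) \cong H^2(U;A) \cong H^2(Y_t;A) \]
for $A = \Z$ and $A = \Z/2$. In particular $w_2(M) = 0$. Orient $M$ compatibly
with $U$, and let $h_M \in H^2(M)$ be the generator corresponding to $h$.

The section $x_0$ of $\calo_{Y_t}(1)$ has no zeros on the closures of the
$B_i(r)$. Perturbing it to a transverse smooth section, we represent the
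Poincaré dual of $h$ by a closed oriented 4-manifold $S$ in the interior of $U$.
The class dual to $S$ in $M$ restricts to $h$ on $U$, so it equals $h_M$.
Therefore
\[ h_M^3 = \int_S h^2 = 1, \qquad p_1(M)h_M = \int_S p_1(U) = -68 . \]
Finally, each replacement of $S^3 \times D^3$ by $D^4 \times S^2$ raises the Euler
characteristic by 2, so $\chi(M) = -288 + 38 = -250$. Now \eqref{eq:table} and
Theorem \ref{thm:wall} give the result.
\end{proof}

\section{Complex structures with trivial canonical bundle}
\label{sec:complex}

\subsection{A Moishezon structure}

The 19 surgeries can be carried out holomorphically.

\begin{prop}
\label{prop:moishezon}
There is a hypersurface $Z \subset \PP$ of degree 10, whose singularities are
exactly 19 nodes, such that any small resolution of $Z$ is diffeomorphic to $X$.
\end{prop}

\begin{proof}
For a small form $u(x_0,x_1,x_2)$ of degree 10, put
$\Phi_u = w(w - \epsilon f) - yQ - u$. In the chart $x_0 = 1$, the function
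$\Phi_u$ has a unique critical point near each $P_i$. It is non-degenerate, and
its critical value is a holomorphic function
\[ \tau_i(u) = -u(P_i) + O(|u|^2) . \]
The hypersurface $\{\Phi_u = 0\}$ has a node near $P_i$ if $\tau_i(u) = 0$, and it
has no other singularities.

The points $P_i$ are the complete intersection of plane curves of degrees 5
and~8. By the Cayley-Bacharach theorem \cite{egh}, every proper subset of them
imposes independent conditions on forms of degree $5 + 8 - 3 = 10$. Thus any 20
of the differentials $d\tau_i$ are linearly independent at $u = 0$. Consequently
$\{\tau_1 = \cdots = \tau_{19} = 0\}$ is smooth at the origin, and none of
$\tau_{20}, \ldots, \tau_{40}$ vanishes identically on it. Choose a small $u$ in
this set where those 21 functions are all non-zero, and let $Z = \{\Phi_u = 0\}$.

The small forms $u'$ with $\tau_i(u') \neq 0$ for all $i \geq 20$ make up the
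complement of an analytic hypersurface in a ball. This set is connected, and it
contains $u$ as well as $tx_0^{10}$ for small $t \neq 0$. Over it, the compact
manifolds with boundary
$\{\Phi_{u'} = 0\} \setminus \bigcup_{i \leq 19} B_i(r)$ form a fibre bundle.
Hence $Z \setminus \bigcup_{i \leq 19} B_i(r)$ is diffeomorphic to $U$. By the
holomorphic Morse lemma with parameters, the remaining pieces of $Z$ are standard
conical neighbourhoods of its nodes. A small resolution replaces each of them by
$D^4 \times S^2$, so Proposition \ref{prop:surgery} applies.
\end{proof}

\subsection{Absence of Kähler structures with $c_1 = 0$}

\begin{prop}
\label{prop:nokahler}
No closed Ricci-flat Kähler manifold is diffeomorphic to $X$.
\end{prop}

\begin{proof}
Suppose that $W$ is one. Since $W$ is simply-connected, $K_W$ is trivial and
$h^{0,1}(W) = 0$. Since $b_2(W) = 1$, also $h^{0,2}(W) = 0$, and $H^2(W)$ is
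generated by the class of an ample line bundle $H$. From \eqref{eq:table} we get
$H^3 = 1$ and $c_2(W) = -\frac12 p_1(W) = 34H^2$.

By Riemann-Roch and Kodaira vanishing, the ring $R = \bigoplus_k H^0(W, kH)$ has
the same Hilbert series as the section ring of $Y$, namely
\[ \frac{1 - s^{10}}{(1-s)^3(1-s^2)(1-s^5)} . \]
It is a Cohen-Macaulay domain, because $H^1(W,kH) = H^2(W,kH) = 0$ for all
$k \in \Z$.

Let $\xi_1, \xi_2, \xi_3$ be a basis of $R_1$. We claim that it is a regular
sequence, and that each quotient $R/(\xi_1, \ldots, \xi_i)$ is a domain. Suppose
this holds for $i-1$. Then $\xi_i$ is a non-zero element of a domain, so the next
quotient is Cohen-Macaulay of dimension $4-i$. It defines a subscheme of $W$ of
pure dimension $3-i$ and $H$-degree 1, which must be irreducible and generically
reduced. A Cohen-Macaulay ring has no embedded primes, so this quotient is again
a domain.

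The last quotient defines a reduced point, so it is a graded subring of a
polynomial ring in one variable of degree 1. Its Hilbert series is
$(1+s^5)/(1-s^2)$, so it is generated by two elements, of degrees 2 and~5. Hence
$R$ is generated by five elements, of degrees $1,1,1,2,5$. As $R$ is a
4-dimensional domain there is a single relation, and the Hilbert series shows
that it has degree 10. The punctured affine cone is a principal $\C^*$-bundle
over $W$, so Lemma \ref{lem:wci} applies and gives $\chi(W) = -288$. But
$\chi(X) = -250$.
\end{proof}

\section{Almost Ricci-flat metrics}
\label{sec:metrics}

\subsection{Gluing}

The variety $Y_0$ has only nodes, and its canonical sheaf is trivial by
adjunction. It is simply-connected, being obtained from $Y_t$ by collapsing the
$\delta_i$ to points. The relative canonical sheaf of the family
\eqref{eq:family} is also trivial, and the small resolution $\rho$ is crepant.
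Taking $L = \calo(1)$, we thus have metrics $g_0$, $g_t$ and $\wh g_t$ as in
\S\ref{subsec:degen}.

\begin{constr}
\label{constr:glue}
Let $A_i = Y_0 \cap \{r < |z| < 2r\}$ be the shell around $P_i$. We regard it
also as a subset of $\wh Y$. For small $t > 0$, let $M_{r,t}$ be the closed
manifold formed from
\[ Y_t \setminus \bigcup_{i=1}^{19} \overline{B_i(r)}
\qquad \text{and} \qquad
\bigcup_{i=1}^{19} \rho^{-1}\big(Y_0 \cap B_i(2r)\big) \]
by identifying $A_i$ with $F_t(A_i)$ for $1 \leq i \leq 19$.

Choose a smooth function $\psi : [r,2r] \to [0,1]$, independent of $t$, that
equals 0 near $r$ and 1 near $2r$. Define a metric $g_{r,t}$ on $M_{r,t}$ to be
\begin{equation}
\label{eq:interp}
\psi(|z|)\, F_t^* g_t + \big(1 - \psi(|z|)\big)\, \wh g_t
\end{equation}
on these 19 shells, $g_t$ on the rest of the first piece, and $\wh g_t$ on the
rest of the second.
\end{constr}

By Proposition \ref{prop:surgery}, every $M_{r,t}$ is diffeomorphic to $X$.

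\begin{lem}
\label{lem:estimates}
There are constants $v_0, C > 0$ such that the following hold for every small
$r > 0$.
\begin{enumerate}
\item \label{it:ric} $g_{r,t}$ is Ricci-flat outside
$A = A_1 \cup \cdots \cup A_{19}$. As $t \to 0$, the volume of $A$ tends to
$\vol(A, g_0)$, and $\sup |\nabla^k \Ric(g_{r,t})| \to 0$ for every $k$.
\item \label{it:vol} If $t$ is small enough, depending on $r$, then
$\vol(g_{r,t}) \leq C$, and some ball of radius 1 in $M_{r,t}$ has volume at least
$v_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $A$ the metric is one of the Ricci-flat metrics $g_t$ and $\wh g_t$. The
closure of $A$ is a compact subset of $Y_0^{\rm reg}$ that does not depend on $t$.
On it, Theorems \ref{thm:smoothing} and \ref{thm:resolution} show that $F_t^*g_t$
and $\wh g_t$ converge smoothly to the same metric $g_0$. So \eqref{eq:interp}
converges smoothly to $g_0$ as well. Since $g_0$ is Ricci-flat, this proves
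\ref{it:ric}.

The volumes of $(Y_t, g_t)$ and $(\wh Y, \wh g_t)$ are determined by their Kähler
classes, so they are bounded as $t \to 0$. Also
$\vol(A,g_0) \leq \vol(Y_0^{\rm reg}, g_0) < \infty$. This gives the bound $C$.

For the lower bound, fix a point $P \in Y_0^{\rm reg}$ and a relatively compact
geodesic ball $D$ around $P$ for $g_0$, of radius less than $\frac12$. For small
$r$, it is disjoint from all the $B_i(2r)$. By Theorem \ref{thm:smoothing}, once
$t$ is small $F_t(D)$ lies in the ball of radius 1 around $F_t(P)$, and has volume
at least $v_0 = \frac12 \vol(D, g_0)$.
\end{proof}

\subsection{The diameter}

We have made no estimates near the 40 nodes. None are needed, because of the
following standard use of volume comparison, in the manner of Calabi and Yau.

\begin{lem}
\label{lem:diam}
Given $v_0, C > 0$ there are $\kappa, d > 0$ with the following property. If a
closed connected Riemannian 6-manifold has $\Ric \geq -5\kappa$, volume at most
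$C$, and a ball $B(P,1)$ of volume at least $v_0$, then its diameter is at most
$2d$.
\end{lem}

\begin{proof}
Let $\nu_\kappa(s)$ be the volume of a ball of radius $s$ in the simply-connected
6-dimensional space form of curvature $-\kappa$. Choose $d > 1$ large and then
$\kappa > 0$ small, so that
\[ C\left(1 - \frac{\nu_\kappa(d-1)}{\nu_\kappa(d+1)}\right) < v_0 . \]
This is possible because the quotient tends to $(d-1)^6/(d+1)^6$ as
$\kappa \to 0$.

If the diameter exceeded $2d$, there would be a point $P'$ at distance exactly
$d$ from $P$. Then $B(P,1) \subset B(P',d+1) \setminus B(P',d-1)$, and the
Bishop-Gromov inequality would give
\[ v_0 \leq \left(1 - \frac{\nu_\kappa(d-1)}{\nu_\kappa(d+1)}\right)
\vol B(P',d+1) < v_0 . \qedhere \]
\end{proof}

\subsection{Proof of the main theorem}

The canonical bundle $K_X = \calo_X(2)$ is ample, so the theorem of Aubin and Yau
\cite{aubin,yau} provides a Kähler-Einstein metric with $\lambda = -1$. Connected
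sum with $S^3 \times S^3$ lowers $\chi$ by 2 and does not affect the other
invariants in Theorem \ref{thm:wall}. Together with \eqref{eq:table}, this proves
Theorem \ref{thm:main}\ref{it:ke}.

For \ref{it:arf}, take a sequence $r_j \to 0$. Since $g_0$ has finite volume, the
$g_0$-volume of the shells in Construction \ref{constr:glue} tends to zero. By
Lemma \ref{lem:estimates} we can choose $t_j > 0$ so small that the metric
$g_{r_j,t_j}$ has the following properties:
\begin{itemize}
\item $|\nabla^k\Ric| \leq 1/j$ for all $k \leq j$;
\item the volume of the shells is within $1/j$ of their $g_0$-volume;
\item the bounds of Lemma \ref{lem:estimates}\ref{it:vol} hold.
\end{itemize}
For large $j$, Lemma \ref{lem:diam} bounds the diameter by $2d$. Transport the
metrics $(2d)^{-2}g_{r_j,t_j}$ to $X$ by the diffeomorphisms of Proposition
\ref{prop:surgery}. They satisfy \ref{it:arf}, with $v = (2d)^{-6}v_0$.

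The hypersurface $Z$ of Proposition \ref{prop:moishezon} has trivial canonical
sheaf by adjunction. A small resolution of $Z$ is therefore a compact complex
manifold with trivial canonical bundle. It is bimeromorphic to the projective
variety $Z$, hence Moishezon. This proves \ref{it:moi}, and \ref{it:no} is
Proposition \ref{prop:nokahler}. \qed

\end{document}
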